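\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[unicode]{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\renewcommand{\d}{{\mathrm d}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\cE}{{\mathcal E}}
\begin{document}

\title[The exponent $w_n(\pi)$ is at most $2.85\,n\log n$]{Mahler's exponent $w_n(\pi)$ is at most $2.85\,n\log n$\\ for all large $n$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 11J82; Secondary 11J17, 31A15}
\keywords{$\pi$; transcendence measure; Mahler's classification; interpolation determinant}

\begin{abstract}
For large degrees, we lower the constant in Feldman's measure of approximation of $\pi$ by algebraic numbers from Aleksentsev's $21.4708$ to any number above $2.8472\dots$\,. The same determinant shows that $w_n(\log2)\le5.65\,n^2/\log n$ for all large $n$.
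\end{abstract}

\maketitle

\part*{Introduction: How close can an algebraic number come to $\pi$?}

For a transcendental real number $\theta$, Mahler's exponent $w_n(\theta)$ is the supremum of those $w$ for which
$$
|A(\theta)|<H(A)^{-w}
$$
has infinitely many solutions in integer polynomials $A$ of degree at most $n$. Here $H(A)$ is the largest absolute value of a coefficient. One always has $w_n(\theta)\ge n$, and for $\pi$ equality is expected. For $n=1$ this was recently proved by OpenAI \cite{Ope26}, and the method was carried over to logarithms of rational numbers in \cite{LJZ26}. For large $n$ much less is known.

Mahler's bound for $w_n(\pi)$ from 1932 \cite{Mah32} is exponential in $n$. Feldman \cite{Fel51,Fel60} brought it down to $O(n\log n)$, and the contest since then has been about the constant. The results take the form
$$
|\pi-\xi|\ge\exp\bigl(-C\,n(1+\log n)(\log\mathcal L+n\log n)\bigr),
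$$
where $\xi$ has degree $n$ and $\mathcal L\ge3$ bounds the length of its minimal polynomial. Nesterenko and Waldschmidt \cite{NW96} obtained $C=1.2\cdot10^6$ in 1996. The best value we know of is $C=21.4708$, found by Aleksentsev \cite{Ale99} in 1999.

Write $M(\xi)$ for the Mahler measure of $\xi$, so that $M(\xi)\le\mathcal L$, and put
$$
c_0=\frac{100352}{20577}\cdot\frac{25\log5+9\log3-64\log2}{\pi^2}=2.8472\dotsc.
$$

\begin{theorem}
\label{th1}
Let $c>c_0$. If $n\ge n_0(c)$, then every algebraic number $\xi$ of degree at most $n$ satisfies
$$
|\pi-\xi|>\exp\bigl(-c\,n\log n\,(\log M(\xi)+7n\log n)\bigr).
$$
Consequently, $w_n(\pi)\le(c_0+o(1))\,n\log n$ as $n\to\infty$.
\end{theorem}

Since $7c_0<20$, for large $n$ this improves on \cite{Ale99} in the whole range of heights. For $\log2$ the paper \cite{NW96} gives the exponent $151000\,n^2/(1+\log n)$. Our second result replaces that constant, asymptotically, by $5.6408\dots$\,.

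\begin{theorem}
\label{th2}
Let $\alpha=\alpha_1/\alpha_2\ne1$ be a quotient of positive integers. Then
$$
\limsup_{n\to\infty}\frac{w_n(\log\alpha)}{n^2/\log n}\le\frac{3125}{384}\,\log\max\{\alpha_1,\alpha_2\}.
$$
\end{theorem}

These results improve the constants and leave the orders of magnitude unchanged. In particular, we fall short of showing that $\pi$ is an $S$-number, which would mean $w_n(\pi)=O(n)$. We have not computed $n_0(c)$, whereas the bounds of \cite{NW96,Ale99} hold in every degree.

Part~\ref{partI} explains informally where the number $c_0$ comes from. The proofs are in Part~\ref{partII}, which does not rely on Part~\ref{partI}.

\part{An informal account}
\label{partI}

\subsection*{The plan}

The curve $(e^z,z)$ passes through the points $(i^j,j\pi i/2)$. Replacing $\pi$ by a good algebraic approximation $\xi$ makes these points algebraic, and hardly moves them. We take the functions $e^{hz}z^k$, form a determinant from their Taylor coefficients at the points, and compare an analytic upper bound with Liouville's lower bound. This is Laurent's method of interpolation determinants \cite{Lau94}, which is also the method of \cite{NW96}.

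Suppose that the points fill $K$ periods of the exponential function and that $0\le h<4L$. Write $|\pi-\xi|=e^{-P}$. With the proportions chosen below, the comparison reads roughly
\begin{equation}
\frac{57}{112}\,P-\frac{3\cE P^2}{28KL}\le\frac23\,K\log M(\xi)+\frac23\,L\,n\log n,
\label{eq:rough}
\end{equation}
where $\cE=0.2919\dots$ is an explicit integral. The best choice of $K$ and $L$ then gives $P\le c_0\,n\log n\log M(\xi)$.

\subsection*{Where the savings are}

The last term in \eqref{eq:rough} comes from denominators. Following Chudnovsky \cite{Chu84}, we expand in the coordinate $t$ with $z=\log(1+t)$, so that the denominators are those of powers of the logarithm. The primes that matter divide the denominator of the determinant to a much lower power than a count made entry by entry suggests. Savings of this sort are familiar from the work on irrationality measures, for instance Hata's \cite{Hat93}. In the same spirit, the determinant is divisible by a high power of $\xi$, and removing it reduces the coefficient of $\log M(\xi)$.

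On the left of \eqref{eq:rough}, the customary tool is the Schwarz lemma on a disc. It is wasteful here, because our points lie on the imaginary axis, along which $e^{hz}$ does not grow. We wrap this axis around a large circle and use an inequality for logarithmic energy instead. The constant $\cE$ is the energy of a trapezoidal test function. We do not claim that the trapezoid is the best choice.

\part{Complete proofs}
\label{partII}

\subsection*{The determinant}

Let $\alpha$ be either $i$ or a positive rational number other than $1$. Take positive integers $K,L,D,T$ with $K\le D$ and $KT=LD$, and set
$$
(J,U)=\begin{cases}(4K,4L)&\text{if }\alpha=i,\\(K,L)&\text{otherwise,}\end{cases}
\qquad N=JT=UD,\qquad S=T+D.
$$
Consider the matrix with entries
\begin{equation}
[t^s]\;\bigl(\alpha^j(1+t)\bigr)^h\bigl(jx+\log(1+t)\bigr)^k,
\label{eq:entry}
\end{equation}
where $[t^s]$ extracts the coefficient of $t^s$. Its $JS$ rows are indexed by $0\le j<J$, $0\le s<S$, and its $N$ columns by $0\le h<U$, $0\le k<D$.

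The following is the Wronskian argument of Siegel and Shidlovsky, applied at several points as in \cite{BB85}.

\begin{lemma}
\label{lem1}
For every complex $x\ne0$, the matrix \eqref{eq:entry} has rank $N$.
\end{lemma}

\begin{proof}
Otherwise there is a nonzero polynomial $F(Y,X)$, with $\deg_YF<U$ and $\deg_XF=d-1<D$, which vanishes to order at least $S$ on each of the branches
$$
Y=\alpha^j(1+t),\quad X=jx+\log(1+t)\qquad(0\le j<J).
$$
The derivation $\delta=Y\partial_Y+\partial_X$ acts on these branches as $(1+t)\,\d/\d t$, and it raises neither degree.

Let $\mathcal V$ be the $\mathbb C(Y)$-span of all the $\delta^lF$. If $\mathcal V$ contains $X^m+b(Y)X^{m-1}+\cdots$ with $m\ge1$, then it contains $(m+Yb'(Y))X^{m-1}+\cdots$. This new leading coefficient is nonzero, because $b'$ has no residue at $0$. Hence $\mathcal V$ has dimension $d$, and $F,\delta F,\dots,\delta^{d-1}F$ form a basis. The determinant $W(Y)$ of their coefficients with respect to $1,X,\dots,X^{d-1}$ is therefore a nonzero polynomial of degree less than $dU$.

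The powers $\alpha^j$ take $J/e$ distinct values, each of them $e$ times, where $e=K$ if $\alpha=i$ and $e=1$ otherwise. Fix one value $y$. Choose distinct constants $x_1,\dots,x_d$, of which $\min\{d,e\}$ are of the form $jx$ with $\alpha^j=y$. Then
$$
\det\Bigl((\delta^{l-1}F)\bigl(y(1+t),x_m+\log(1+t)\bigr)\Bigr)_{1\le l,m\le d}
=\pm W\bigl(y(1+t)\bigr)\prod_{l<m}(x_m-x_l).
$$
On the left, $\min\{d,e\}$ columns vanish to order at least $S-D=T$. As $d,e\le D$, the number of zeros of $W$ is at least
$$
\frac Je\,\min\{d,e\}\,T\ge\frac{JTd}D=dU,
$$
a contradiction.
\end{proof}

Given an algebraic approximation $\xi\ne0$, put $x_0=i\xi/2$ if $\alpha=i$, and $x_0=\xi$ otherwise. By Lemma~\ref{lem1} we can select $N$ rows whose determinant $\Delta(x)$ satisfies $\Delta(x_0)\ne0$. From now on, sums over rows run over the selected rows. Each value of $s$ occurs at most $J$ times, so
\begin{equation}
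\sum_{\text{rows}}s\le N\Bigl(\frac T2+D\Bigr),
\qquad
\deg\Delta\le\sum_{\text{columns}}k=\frac{N(D-1)}2.
\label{eq:sums}
\end{equation}

\subsection*{Arithmetic}

We first modify the entries. If $\alpha=i$, write $h=4a+b$ with $0\le b<4$, and replace the power $Y^h$ of $Y=i^j(1+t)$ by $Y^b(Y^4-1)^a$. This is a unitriangular operation on the columns, so $\Delta$ does not change. If $\alpha$ is rational, put $a=0$ and omit the factor $\alpha^{jh}$, which we will account for separately. In both cases a \emph{modified entry} has the form
\begin{equation}
[t^s]\;t^aG(t)\bigl(jx+\log(1+t)\bigr)^k
\qquad\text{with}\quad G\in\mathbb Z[i][t].
\label{eq:mod}
\end{equation}

\begin{lemma}
\label{lem2}
Let $B=\sum_{\textup{rows}}s-\sum_{\textup{columns}}a$. There is a positive integer $\Omega$ with
$$
\log\Omega\le B\log D+O(NS)
$$
such that every product of $N$ modified entries, taken from distinct rows and distinct columns, lies in $\Omega^{-1}\mathbb Z[i][x]$. The implied constant is absolute.
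\end{lemma}

\begin{proof}
The entry \eqref{eq:mod} is zero if $s<a$. Since $\Delta\ne0$, this gives $0\le B\le NS$. If $s\ge a$, the entry is a $\mathbb Z[i][x]$-linear combination of fractions
$$
\frac1{m_1\cdots m_l}\qquad\text{with}\quad l<D,\quad m_1+\dots+m_l\le s-a.
$$
Only primes $p\le S$ occur in these denominators. From $\ord_pm\le m/p$ we get $\ord_p(m_1\cdots m_l)\le(s-a)/p$. So the exponent of $p$ in the denominator of one of our products is at most $B/p$.

For small primes we count instead the $m_\nu$ divisible by each power of $p$:
$$
\ord_p(m_1\cdots m_l)\le e_p:=\sum_{r\ge1}\min\bigl\{D,\lfloor S/p^r\rfloor\bigr\}\le D\,\frac{\log(S/D)}{\log p}+2D.
$$
We may therefore take
$$
\Omega=\prod_{p\le S/D}p^{Ne_p}\prod_{S/D<p\le S}p^{\lfloor B/p\rfloor}.
$$
The logarithm of the first product is $O(NS)$ by Chebyshev's estimates. That of the second is at most $B(\log D+O(1))$ by Mertens' theorem.
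\end{proof}

\begin{lemma}
\label{lem3}
If $\alpha=i$, then $\Delta(x)=x^v\Delta_1(x)$, where $v\ge0$ and $\Delta_1$ is a polynomial of degree
$$
d_1\le\frac N2\Bigl(D-K+\frac{K^2}L\Bigr).
$$
\end{lemma}

\begin{proof}
Sort the rows into $4S$ classes according to $s$ and $j\bmod4$. The rows of one class have the form $\sum_l(jx)^l\boldsymbol r_l$, with constant vectors $\boldsymbol r_l$ that depend only on the class. Expand $\Delta$ by multilinearity. In a nonzero term, the $m$ selected rows of a class use distinct indices $l$, so they contribute at least $m(m-1)/2$ to the power of $x$. By convexity, the order $v$ of $\Delta$ at $0$ satisfies
$$
v\ge\frac N2\Bigl(\frac N{4S}-1\Bigr),
\qquad\text{where}\quad
\frac N{4S}=\frac K{1+K/L}\ge K-\frac{K^2}L.
$$
It remains to use \eqref{eq:sums}.
\end{proof}

Write $\|A\|$ for the maximum of $|A|$ on the unit circle. If $A\in\mathbb Z[i][y]$, if $\xi$ has degree at most $n$, and if $A(\xi)\ne0$, then Liouville's inequality says that
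\begin{equation}
|A(\xi)|\cdot\|A\|^{n-1}M(\xi)^{\deg A}\ge1.
\label{eq:liou}
\end{equation}
Indeed, the minimal polynomial of $\xi$ over $\mathbb Z[i]$ has Mahler measure at most $M(\xi)$, and its resultant with $A$ is a nonzero Gaussian integer.

We now fix the parameters for Theorem~\ref{th1}. They stay in force until its proof is complete. Let $\alpha=i$ and $c>c_0$, let $\xi$ have degree at most $n$, and put
$$
\Lambda=n\log n,\quad H=\log M(\xi)+7\Lambda,\quad u=\frac\Lambda H\le\frac17,\quad
P=c\Lambda H,\quad\kappa=\frac{57c}{224}.
$$
Let $K$ and $L$ be multiples of $3$ nearest to $\kappa\Lambda$ and $\kappa H$, and let $D=7K/3$, $T=7L/3$. All asymptotic notation refers to $n\to\infty$ with $c$ fixed, and is \emph{uniform in $\xi$}. We have
$$
N=\frac{28KL}3\sim\frac{28\kappa^2}3\,\Lambda H\asymp P,\qquad
\frac DT=\frac KL\sim u,\qquad
\log K\sim\log n.
$$

\begin{proposition}
\label{prop1}
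If $|\pi-\xi|\le1$, then
$$
-\frac{\log|\Delta(i\xi/2)|}N\le\Bigl(\frac{4\kappa}3-\frac{2\kappa u}3+o(1)\Bigr)\Lambda H.
$$
\end{proposition}

\begin{proof}
For $|x|=1$, Cauchy's inequality on $|t|=1/2$ bounds the entry \eqref{eq:entry} by $2^{S+U}J^k$. Hence
$$
\|\Delta_1\|=\|\Delta\|\le Z:=N!\,2^{N(S+U)}J^{ND/2}.
$$
By Lemma~\ref{lem2}, the polynomial $A(y)=2^{d_1}\Omega\,\Delta_1(iy/2)$ lies in $\mathbb Z[i][y]$. As $|i\xi/2|\ge1$, inequality \eqref{eq:liou} gives
$$
-\log|\Delta(i\xi/2)|\le d_1\log M(\xi)+n\log(2^{d_1}\Omega Z).
$$
By \eqref{eq:sums} and Lemma~\ref{lem3},
$$
\frac BN\le\frac T2+D-\frac{L-1}2=\frac{2L}3+\frac{7K}3+\frac12,
\qquad
\frac{d_1}N\le K\Bigl(\frac23+\frac K{2L}\Bigr).
$$
It follows that
$$
\frac{\log(2^{d_1}\Omega Z)}N\le\Bigl(\frac{2L}3+\frac{7K}2+o(L)\Bigr)\log n.
$$
Since $\log M(\xi)=(1-7u)H$, we obtain
$$
-\frac{\log|\Delta(i\xi/2)|}{N\kappa\Lambda H}
\le\Bigl(\frac23+\frac u2\Bigr)(1-7u)+\frac23+\frac{7u}2+o(1)
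\le\frac43-\frac{2u}3+o(1).
\qedhere
$$
\end{proof}

\subsection*{Asymptotics}

Our substitute for the Schwarz lemma is the energy estimate that underlies Szeg\H o's strong limit theorem for Toeplitz determinants; compare \cite{Joh88}.

\begin{lemma}
\label{lem4}
Let $\psi\ge0$ be a continuous function on the unit circle, with Fourier coefficients $\psi_k$ and harmonic extension $\Psi$ to the disc. Let $R\ge1$ and $\lambda=e^{-2/R}$. Let $g_1,\dots,g_m$ be polynomials of degree less than $N'$, where $N'\ge m$, whose coefficient vectors have Euclidean norm at most $\Gamma$. If $e^{-1/R}\le|q_r|\le e^{1/R}$ for $r=1,\dots,m$, then
\begin{align*}
\log\bigl|\det(g_l(q_r))\bigr|
&\le-\sum_{r=1}^m\Psi\Bigl(\frac{\lambda q_r}{|q_r|}\Bigr)+N'\psi_0+\sum_{k\in\mathbb Z}|k|\,|\psi_k|^2\\
&\qquad+m\log\Gamma+\frac{N'^2}R+N'\log(2R).
\end{align*}
\end{lemma}

\begin{proof}
We may assume that the determinant is nonzero. Put $\boldsymbol v(q)=(1,q,\dots,q^{N'-1})$. By the Cauchy--Binet formula and Hadamard's inequality,
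$$
\bigl|\det(g_l(q_r))\bigr|\le\Gamma^m\,\bigl|\boldsymbol v(q_1)\wedge\dots\wedge\boldsymbol v(q_m)\bigr|.
$$
The mean over $|q|=1$ of the squared distance from $\boldsymbol v(q)$ to a subspace of $\mathbb C^{N'}$ equals the codimension of the subspace. So we can adjoin points $q_{m+1},\dots,q_{N'}$ of the unit circle, one at a time, without decreasing the norm of the exterior product. The determinant is thus at most $\Gamma^mV$, where $V=\prod_{r<r'\le N'}|q_r-q_{r'}|$.

Write $\omega_r=q_r/|q_r|$ and $p_k=\sum_{r\le N'}\omega_r^k$. The identity
$$
|q_r-q_{r'}|^2=2|q_rq_{r'}|\bigl(\cosh\log|q_r/q_{r'}|-\operatorname{Re}\omega_r\overline\omega_{r'}\bigr)
$$
shows that $|q_r-q_{r'}|\le e^{2/R}|1-\lambda\omega_r\overline\omega_{r'}|$. Expanding the logarithm and using $(1-\lambda)^{-1}\le2R$, we find
$$
\log V\le\frac{N'^2}R+N'\log(2R)-\sum_{k\ge1}\frac{\lambda^k|p_k|^2}{2k}.
$$
On the other hand $\Psi\ge0$, so that
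$$
\sum_{r=1}^m\Psi(\lambda\omega_r)\le\sum_{r=1}^{N'}\Psi(\lambda\omega_r)
=N'\psi_0+2\operatorname{Re}\sum_{k\ge1}\lambda^k\psi_kp_k.
$$
Add the last two inequalities and use $2|\psi_kp_k|-|p_k|^2/(2k)\le2k|\psi_k|^2$.
\end{proof}

Our test function is the trapezoid $\varphi$ which equals $1$ on $[\frac18,\frac78]$, vanishes outside $[-\frac18,\frac98]$, and is linear on the two remaining intervals. Let $\hat\varphi(\nu)=\int_{\mathbb R}\varphi(y)e^{-2\pi i\nu y}\,\d y$.

\begin{lemma}
\label{lem5}
We have $\hat\varphi(0)=1$, $\int_0^1(1-\varphi(y))\,\d y=\frac1{16}$ and
$$
\cE:=\int_{\mathbb R}|\nu|\,|\hat\varphi(\nu)|^2\,\d\nu=\frac{25\log5+9\log3-64\log2}{2\pi^2}=0.291908\dotsc.
$$
\end{lemma}

\begin{proof}
The first two values are immediate. The function $\varphi$ is $4$ times the convolution of the indicator functions of $[0,1]$ and $[-\frac18,\frac18]$. Hence $|\hat\varphi(\nu)|=4|\sin(\pi\nu)\sin(\pi\nu/4)|/(\pi\nu)^2$, and the substitution $y=\pi\nu/2$ gives
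$$
\cE=\frac1{\pi^2}\int_0^\infty\frac{2-2\cos y+\cos3y-2\cos4y+\cos5y}{y^3}\,\d y.
$$
If $\sum_l\gamma_l=\sum_l\gamma_ll^2=0$, then two integrations by parts and Frullani's formula show that
$$
\int_0^\infty y^{-3}\sum_l\gamma_l\cos ly\,\d y=\frac12\sum_{l>0}\gamma_ll^2\log l.
$$
This yields the stated value.
\end{proof}

\begin{proposition}
\label{prop2}
If $|\pi-\xi|\le e^{-P}$, then
$$
\log|\Delta(i\xi/2)|\le-\Bigl(\frac{57}{112}-\frac u{16}\Bigr)NP+\cE P^2+o(N^2).
$$
\end{proposition}

\begin{proof}
Note that $S$, $U$, $D\log K$ and $\log N$ are all $o(N)$. Put
$$
R=\lceil K^{3/2}\rceil,\qquad m_0=\bigl\lceil N/\sqrt{\log K}\bigr\rceil,\qquad N'=UR+m_0\ge N.
$$

We begin by replacing the functions $e^{hz}z^k$ with polynomials in $q=e^{z/R}$. Let $g_{hk}(q)$ be $q^{hR}$ times the sum of the terms of degree less than $m_0$ in the Taylor series of $(R\log q)^k$ at $q=1$. The coefficient of $(q-1)^l$ in this series has modulus at most $R^D2^l$. So $g_{hk}$ has degree less than $N'$, and its coefficient vector has norm at most $\Gamma=R^D4^{m_0}=e^{o(N)}$.

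For $|t|\le1/2$ and $0\le j<J$, put $z=j\pi i/2+\log(1+t)$ and $q_j(t)=e^{z/R}$. Then $|\operatorname{Re}z|\le1$ and $|q_j(t)-1|\le10K^{-1/2}$. Therefore
$$
\bigl|g_{hk}(q_j(t))-e^{hz}z^k\bigr|\le2e^UR^D(20K^{-1/2})^{m_0}\le e^{-P}
$$
for large $n$, because $(m_0\log K)/N\to\infty$. Changing $\pi$ to $\xi$ in the factor $z^k$ alters $e^{hz}z^k$ by at most $e^{-P+o(N)}$. By Cauchy's inequality, the entry \eqref{eq:entry} at $x=i\xi/2$ equals
$$
[t^s]\,g_{hk}(q_j(t))+\varepsilon_{js,hk},\qquad|\varepsilon_{js,hk}|\le e^{-P+o(N)}.
$$
Expand the determinant of this sum of two matrices into at most $4^N$ products of complementary minors. We get
\begin{equation}
|\Delta(i\xi/2)|\le e^{o(N^2)}\max e^{-(N-m)P}\,|\Delta'|,
\label{eq:split}
\end{equation}
where $\Delta'$ runs over the minors of all orders $m=0,\dots,N$ of the first matrix.

Let $\Delta'$ use the rows $(j_r,s_r)$, $r=1,\dots,m$. It is the coefficient of $t_1^{s_1}\cdots t_m^{s_m}$ in a determinant $\det\bigl(g_{hk}(q_{j_r}(t_r))\bigr)$. Up to a factor $2^{NS}=e^{o(N^2)}$, it is bounded by the maximum of that determinant on $|t_1|=\dots=|t_m|=1/2$. We apply Lemma~\ref{lem4} with
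$$
\psi(e^{2\pi iyK/R})=P\varphi(y)\qquad\text{for}\quad|y|\le\frac R{2K}.
$$
Here $\psi_k=P\,(K/R)\,\hat\varphi(kK/R)$ and $K/R\to0$. Hence
$$
N'\psi_0\sim4KLP=\frac37\,NP,
\qquad
\sum_{k\in\mathbb Z}|k|\,|\psi_k|^2\sim\cE P^2.
$$
The second sum is $P^2$ times a Riemann sum for a continuous function that decays like $|\nu|^{-3}$. The three error terms in Lemma~\ref{lem4} are $o(N^2)$; in particular $N'^2/R=O(L^2K^{3/2})$.

The argument of $q_j(t)$ differs from $j\pi/(2R)$ by at most $1/R$, and the latter angle corresponds to $y=j/J$. The Poisson kernel at radius $\lambda$ has mass $O(K^{-1/2})$ outside a central arc of length $\sqrt K/R$. On such an arc $\psi$ varies by $O(PK^{-1/2})$. Thus
$$
\Psi\Bigl(\frac{\lambda q_j(t)}{|q_j(t)|}\Bigr)=P\varphi\Bigl(\frac jJ\Bigr)+o(P),
$$
and Lemma~\ref{lem4} gives
$$
\log|\Delta'|\le-P\sum_{r=1}^m\varphi\Bigl(\frac{j_r}J\Bigr)+\frac37\,NP+\cE P^2+o(N^2).
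$$
Finally, $\varphi\le1$ and each $j$ occurs in at most $S$ rows, so
$$
m-\sum_{r=1}^m\varphi\Bigl(\frac{j_r}J\Bigr)
\le S\sum_{j=0}^{J-1}\Bigl(1-\varphi\Bigl(\frac jJ\Bigr)\Bigr)
=\Bigl(\frac{1+u}{16}+o(1)\Bigr)N.
$$
Insert these bounds in \eqref{eq:split} and note that $1-\frac1{16}-\frac37=\frac{57}{112}$.
\end{proof}

\subsection*{The new constant}

Suppose that $|\pi-\xi|\le e^{-P}$. Comparing Propositions~\ref{prop1} and~\ref{prop2} and dividing by $\Lambda H$, we find
$$
\frac{57c}{112}-\frac{cu}{16}-\frac{3\cE c^2}{28\kappa^2}\le\frac{4\kappa}3-\frac{2\kappa u}3+o(1).
$$
Now $57c/112=2\kappa$ and $c/16<2\kappa/3$. It follows that $\kappa^3\le9\cE c^2/56+o(1)$, that is,
$$
c\le\frac9{56}\Bigl(\frac{224}{57}\Bigr)^3\cE+o(1)=c_0+o(1).
$$
This is false for large $n$, and the inequality of Theorem~\ref{th1} is proved.

To pass to polynomials we use Wirsing's inequality $w_n\le w_n^*+n-1$ between the exponents of Mahler and Koksma (see \cite[Chapter~3]{Bug04}). It says the following: if $|\theta-\xi|\gg M(\xi)^{-\nu}$ for all $\xi$ of degree at most $n$, then $w_n(\theta)\le\nu+n-2$. Therefore
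$$
\limsup_{n\to\infty}\frac{w_n(\pi)}{n\log n}\le c_0=2.8472\dotsc.
$$

\subsection*{Logarithms of rational numbers}

It remains to prove Theorem~\ref{th2}. Here the points lie on the real axis, and Laurent's estimate \cite{Lau94} is enough. If entire functions $f_1,\dots,f_m$ are bounded by $\Gamma$ on $|z|\le\rho$, and $|z_r|\le\rho_0\le\rho$, then
\begin{equation}
\bigl|\det(f_l(z_r))\bigr|\le m!\,\Gamma^m(\rho_0/\rho)^{m(m-1)/2}.
\label{eq:schwarz}
\end{equation}
This is the Schwarz lemma for the function $\det(f_l(\zeta z_r))$, which vanishes to order at least $m(m-1)/2$ at $\zeta=0$.

Put $\eta=\log\max\{\alpha_1,\alpha_2\}$ and fix $c>3125\,\eta/384$. Let $n$ be large and $\ell=\log n$. Let $\xi$ have degree at most $n$, with $H=\log M(\xi)$ large in terms of $n$. Assume that
$$
|\log\alpha-\xi|\le e^{-P},\qquad\text{where}\quad P=cn^2H/\ell.
$$
Take $K=\lceil25n/8\rceil$ and $L=\lceil25H/(8\ell)\rceil$. Let $D$ be a multiple of $K$ nearest to $2cn^2/(5\ell)$, and let $T=LD/K$. Then
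$$
N\sim\frac{5P}{4\ell},\qquad\frac{DH}2\sim\frac{nT\ell}2\sim\frac P5,\qquad\log K\sim\log\frac DK\sim\ell.
$$
Since $H$ is large, we may also assume that $D\log D\le T$. Implied constants now depend on $\alpha$ and $c$ only.

Each term in the expansion of $\Delta$ is a product of modified entries times $\alpha^\mu$, where $\mu=\sum jh$. Let $\mu_-$ and $\mu_+$ be the least and greatest values of $\mu$. The difference between $\mu$ and $\sum(j-\frac{K-1}2)(h-\frac{L-1}2)$ is the same for all terms. So the Cauchy--Schwarz inequality gives
$$
\mu_+-\mu_-\le2\Bigl(\frac{SK^3}{12}\cdot\frac{DL^3}{12}\Bigr)^{1/2}\sim\frac{NKL}6.
$$
By Lemma~\ref{lem2}, the polynomial $A=\Omega\,\alpha_1^{-\mu_-}\alpha_2^{\mu_+}\Delta$ has integer coefficients. By the same lemma and \eqref{eq:sums}, $\log\Omega\le\frac12NT\log D+O(NT)$.

To bound $\|A\|$, take $|x|=1$ and expand $\Delta$ by Laplace's rule along the $K$ blocks of rows with constant $j$. Suppose that block $j$ has $m_j$ rows. After the factors $\alpha^{jh}$ are taken out of its columns, a minor of this block is built from the functions $e^{hz}(jx+z)^k$ at $z=\log(1+t)$. Apply Cauchy's inequality on $|t_r|=1/2$, and then \eqref{eq:schwarz} with $\rho_0=1$, $\rho=D/K$ and $\Gamma=e^{O(T)}$. Since $\sum_jm_j(m_j-1)\ge N(T-1)$, we obtain
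\begin{align*}
\log\|A\|&\le\log\Omega+\eta(\mu_+-\mu_-)-\frac{NT}2\log\frac DK+O(NT)\\
&\le(1+o(1))\,N\Bigl(\frac{T\ell}2+\frac{\eta KL}6\Bigr).
\end{align*}

To bound $A(\xi)$, note that the entries at $x=\xi$ and at $x=\log\alpha$ differ by at most $e^{-P+O(N)}$. A minor of order $m$ at $x=\log\alpha$ is built from the functions $e^{hz}z^k$ at $z=j\log\alpha+\log(1+t)$. We estimate it by \eqref{eq:schwarz} with $\rho_0=K(1+|\log\alpha|)$, $\rho=D$ and $\Gamma=e^{O(N)}$. The factor $A/\Delta$ is at most $e^{O(N^2)}$. Expanding as in \eqref{eq:split}, we get
\begin{align*}
\log|A(\xi)|&\le\max_m\Bigl(-(N-m)P-\frac{m^2}2\log\frac DK\Bigr)+O(N^2)\\
&\le-NP+\frac{P^2}{2\log(D/K)}+O(N^2)=-\Bigl(\frac35+o(1)\Bigr)NP.
\end{align*}

As $\deg A\le ND/2$, Liouville's inequality \eqref{eq:liou} now reads
$$
\frac{3P}5\le\frac{DH}2+\frac{nT\ell}2+\frac{n\eta KL}6+o(P)
=\frac{2P}5+\frac{625\,\eta}{384}\cdot\frac{n^2H}\ell+o(P).
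$$
This forces $c\le3125\,\eta/384+o(1)$, which is false for large $n$. Hence $|\log\alpha-\xi|>M(\xi)^{-cn^2/\log n}$ whenever $n$ is large and $M(\xi)$ is large in terms of $n$. Wirsing's inequality completes the proof of Theorem~\ref{th2}.

\end{document}
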